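\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\arabic*.}}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theo2}[prop]{Classification Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{question}{Questions}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cR{\mathcal R}
\newcommand\cM{\mathcal M}
\newcommand\zbar{\overline z}
\newcommand\id{\mathrm{id}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\let\eps=\varepsilon
\let\phi=\varphi
\let\wt=\widetilde

\title[Unfoldings of antiholomorphic parabolic germs]
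{Normal forms and moduli space for unfoldings of parabolic
antiholomorphic diffeomorphisms of codimension $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all real analytic unfoldings of an antiholomorphic parabolic
fixed point, in any codimension $k$ and with any number of parameters,
and we describe their moduli space. Each unfolding is conjugate to the
half-period map of an explicit periodic differential equation, which
involves $k$ free holomorphic functions and an integer, the twist. For a
given twist the equation is unique up to a translation of time and a
sign. There is a parallel result for holomorphic unfoldings. As
applications, we study when conjugacy for each real value of the
parameter implies analytic conjugacy of the families, we prove that no
single twist serves for all unfoldings of a germ, and we characterize
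embeddable families and families with real coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with families $f_\eta$ of antiholomorphic
diffeomorphisms which depend real analytically on $\eta\in(\R^m,0)$ and
unfold a parabolic germ of codimension $k\geq1$,
\begin{equation}\label{eq:f0}
  f_0(z)=\zbar+\tfrac12\zbar^{k+1}+O(\zbar^{k+2}).
\end{equation}
The germs \eqref{eq:f0} themselves were classified by Godin and
Rousseau~\cite{GR1}. Their theorem has two parts. The codimension, a real
formal invariant and a class of $k$ transition functions form a complete
invariant; and all such data occur, which identifies the moduli space.

For unfoldings, the first part is known when the family is generic:
see~\cite{GR2} for $k=1$ and~\cite{R2} for all $k$. The second part is
known for $k=1$~\cite{GR2}. The situation is the same for holomorphic
parabolic points. Complete invariants of unfoldings were given
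in~\cite{MRR,Ri,R1}, and Christopher and Rousseau~\cite{CR} found the
moduli space in codimension~1. The case $k>1$ is recorded as open in the
introduction of~\cite{R2}. The difficulty is that the unfolded transition
functions are defined on sectorial domains of the complexified parameter
space. Where two domains overlap they describe the same dynamics, so they
cannot be prescribed freely.

We will address the following problems.

\begin{question}
\begin{enumerate}
\item \textit{(Moduli space)} Can the conjugacy classes of unfoldings of
  codimension $k$, generic or not, be described by free data, analytic on
  a full neighbourhood of $\eta=0$?
\item \textit{(Real parameters)} If $f_\eta$ and $\wt f_\eta$ are
  conjugate on a fixed disk for each small real $\eta$, are the families
  analytically conjugate? This is the difficulty that leads to the
  distinction between a weak and a strong modulus in~\cite{GR2}.
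\item \textit{(Versality)} Is there one analytic family which induces all
  the unfoldings of $f_0$?
\item \textit{(Symmetries)} When is an unfolding embeddable, and when is
  it conjugate to a family with real coefficients?
\end{enumerate}
\end{question}

Our main result, the Classification Theorem~\ref{theo:class}, answers
Question~1. For every large integer $\tau$, called the \emph{twist}, an
unfolding is conjugate to the complex conjugate of the map from time $0$
to time $\pi/\tau$ of an equation
\begin{equation}\label{eq:intro}
  \frac{dz}{ds}=z^{k+1}+\sum_{j=0}^{k-1}\eps_j(\eta)z^j
  +\beta(\eta)z^{2k+1}
  +\sum_{j=1}^k z^j\Bigl(A_j(\eta,x)+\overline{A_j(\eta,-\overline y)}\Bigr),
\end{equation}
where $x=(ze^{is}/\rho)^\tau$, $y=(ze^{-is}/\rho)^\tau$, and $\rho>1$
depends only on $k$. The functions $\eps_j$ and $\beta$ are real, with
$\eps_j(0)=0$, and the $A_j$ are holomorphic near
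$\{0\}\times\{|x|\leq1\}$ and vanish at $x=0$. Apart from a bound at
$\eta=0$, these functions are arbitrary. For a given twist they are unique
up to a rotation $x\mapsto e^{i\theta(\eta)}x$ and, when $k$ is even, the
action of $z\mapsto-z$. No compatibility condition appears.
Theorem~\ref{theo:hol} is the holomorphic counterpart.

The moduli space is thus obtained as a directed union of explicit sets,
one for each twist. One would prefer a single twist for all the
unfoldings of a given germ, but we prove that this is impossible: the
answer to Question~3 is negative. The answer to Question~2 is positive if
$m=1$ or if $f_0$ is not embeddable, and negative in general, even for
generic families. We point out two things that we do not do. Our moduli
are the coefficients of a normal form, and we do not translate the result
into conditions on the sectorial transition functions of~\cite{R1,R2}.
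Also, in the holomorphic case, uniqueness for a fixed twist is proved
under a bound on one coefficient of the conjugacy; no such restriction is
needed in the antiholomorphic case.

Normal forms of this kind have been considered before. The use of a large
twist goes back to \'Ecalle~\cite{E}. Teyssier used it to obtain
essentially unique normal forms for holomorphic parabolic germs~\cite{T1}
and for resonant saddles~\cite{T2}. These two papers are the closest to
ours in spirit; they concern a single germ and not its unfoldings. Normal
forms which are polynomial in one variable and free in a twisted monomial
were found for saddle-nodes with an analytic center manifold by
Loray~\cite{L} and by Sch\"afke and Teyssier~\cite{ST}, and for their
unfoldings by Rousseau and Teyssier~\cite{RT}. In that setting half of the
modulus is trivial. The shape of \eqref{eq:intro} is modelled on these
works. The proof is different, since it uses neither Fatou coordinates
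nor Cauchy--Heine transforms. We suspend the family into a periodic
equation, as in averaging theory~\cite{N,KP}. We then normalize the
equation by a contraction, in a norm for which the linearized problem
gains one derivative.

The paper is organized as follows. Section~\ref{sec:unf} introduces
unfoldings and periodic equations, and Section~\ref{sec:nf} the normal
form. The suspension is built in Section~\ref{sec:susp} and normalized in
Section~\ref{sec:norm}. In Section~\ref{sec:class} we prove that the
normal form is rigid and deduce the Classification Theorem. Questions~2
to~4 are treated in Section~\ref{sec:app}.

\section{Unfoldings of Antiholomorphic Parabolic Points}\label{sec:unf}

\noindent{\bf Notation.} We use the following throughout.
\begin{itemize}
\item $\sigma(z)=\zbar$, and $\D_r$ is the disk $|z|<r$.
\item $\psi^*(\eta,s,z)=\overline{\psi(\overline\eta,\overline s,\zbar)}$,
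  and similarly for functions of other variables. The parameter $\eta$ is
  often omitted.
\item $\tau\geq2k+2$ is an integer, and $T=2\pi/\tau$. \emph{Periodic}
  means $T$-periodic in $s$.
\item $v^s$ is the time-$s$ map of $\dot z=z^{k+1}$.
\item $X^{s_0\to s_1}$ is the map from time $s_0$ to time $s_1$ of
  $dz/ds=X(s,z)$, and $X[C](s,z)=X(s+C,z)$.
\item $V_\delta=\{(s,z):|\im s|<4\delta,\ |z|<e^{4\delta}\}$.
\item $O(z^j)$ indicates an order of vanishing. Bounds such as $O(\mu)$,
  $O(\kappa)$, $O(T)$ have constants which depend only on $k$ (and on
  $\delta$ in Section~\ref{sec:norm}), never on $\tau$.
\end{itemize}

\subsection{Unfoldings}
By~\cite[Section~2]{GR1}, an antiholomorphic parabolic germ of codimension
$k$ has the form \eqref{eq:f0} in a suitable coordinate, provided that it
is of positive type when $k$ is even. A germ of negative type is the
inverse of a germ of positive type, so we consider only the latter.

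\begin{deff}
An \emph{unfolding} of such a germ $f_0$ is a family
$f_\eta(z)=\overline{F(\eta,z)}$, $\eta\in(\R^m,0)$, $m\geq0$, where $F$
is holomorphic near $(0,0)\in\C^m\times\C$. Two unfoldings $f$ and $\wt f$
are \emph{conjugate} if $h_\eta\circ f_\eta=\wt f_\eta\circ h_\eta$ for
real $\eta$, where $h_\eta(z)$ is holomorphic near $(0,0)$, $h_0(0)=0$ and
$h_0'(0)\neq0$.
\end{deff}

The second iterate $g_\eta=f_\eta\circ f_\eta$ extends holomorphically to
complex $\eta$ as $g=F^*\circ F$. As in~\cite{R2}, the unfolding is
\emph{generic} if $m=k$ and the $(k-1)$-jets at $z=0$ of the $k$ functions
$\partial g_\eta/\partial\eta_i|_{\eta=0}$ are linearly independent. This
is invariant under conjugacy. Indeed $h_0$ acts invertibly on these jets,
and a conjugacy with $h_0=\id$ changes the derivatives by terms
$\phi\circ g_0-g_0'\phi=O(z^k)$.

\subsection{Periodic equations}
Let $X(\eta,s,z)$ be periodic and holomorphic near
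$\{0\}\times\R\times\{0\}$, with $X(0,s,0)=0$. Its \emph{monodromy} is
$g_X=X^{0\to T}$. We call a periodic function $\psi$ \emph{symmetric} if
$\psi^*=\psi[T/2]$. For symmetric $X$ and real $\eta$ we set
\[
  f_X=\sigma\circ X^{0\to T/2}.
\]
Since $\sigma\circ X^{0\to T/2}\circ\sigma=(X^*)^{0\to T/2}=X^{T/2\to T}$,
we have $f_X\circ f_X=g_X$.

A change of coordinate $H(s,\cdot)$ sends the solutions of $Y$ to those of
$X$ exactly when
\begin{equation}\label{eq:conj}
  H_s+YH_z=X(s,H).
\end{equation}

\begin{lem}\label{lem:per}
Let $X$ and $Y$ be as above.
\begin{enumerate}
\item If a periodic change of coordinate $H$ solves \eqref{eq:conj}, then
  $H(0,\cdot)$ conjugates $g_Y$ to $g_X$. If $X$, $Y$, $H$ are symmetric,
  it conjugates $f_Y$ to $f_X$.
\item If $h$ conjugates $g_Y$ to $g_X$, then
  $H(s,\cdot)=X^{0\to s}\circ h\circ Y^{s\to0}$ is a periodic solution of
  \eqref{eq:conj}. If $X$, $Y$ are symmetric and $h$ conjugates $f_Y$ to
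  $f_X$, then $H$ is symmetric.
\item The map $X^{0\to C}$ conjugates $g_X$ to $g_{X[C]}$. If $X$ is
  symmetric and $C$ is real, it conjugates $f_X$ to $f_{X[C]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:conj} says that
$H(s,\cdot)\circ Y^{0\to s}=X^{0\to s}\circ H(0,\cdot)$. Taking $s=T$ and
$s=T/2$ gives~1. In~2, the maps $H$ and $H[T]$ solve \eqref{eq:conj} and
agree at $s=0$, so they are equal. In the symmetric case
$H(T/2,\cdot)=\sigma\circ h\circ\sigma$. Then $H[T/2]$ and $H^*$ agree at
$s=0$ and both send the solutions of $Y^*$ to those of $X^*$, so they are
equal. Part~3 is part~1 for $H(s,\cdot)=X^{s\to s+C}$.
\end{proof}

\section{The Normal Form and its Properties}\label{sec:nf}

The constants $\rho>1$ and $\kappa>0$ below depend only on $k$. They are
fixed in Section~\ref{sec:rigid}. We put
\[
  x=(ze^{is}/\rho)^\tau,\qquad y=(ze^{-is}/\rho)^\tau.
\]

\begin{deff}\label{def:nf}
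A \emph{normal form of twist $\tau$} is a function
\begin{equation}\label{eq:nf}
  Y=z^{k+1}+\sum_{j=0}^{k-1}\eps_j(\eta)z^j+\beta(\eta)z^{2k+1}
   +\sum_{j=1}^kz^j\bigl(A_j(\eta,x)+B_j(\eta,y)\bigr)
\end{equation}
with the following properties. The germs $\eps_j,\beta$ are holomorphic,
$\eps_j(0)=0$ and $|\beta(0)|\leq\kappa$. The functions $A_j,B_j$ are
holomorphic near $\{0\}\times\overline{\D}_1$, vanish when their last
variable is $0$, and are bounded by $\kappa$ on
$\{0\}\times\overline{\D}_1$.
\end{deff}

The shift of $s$ by $T/2$ changes the signs of $x$ and $y$, and $x^*=y$.
Hence $Y$ is symmetric if and only if $\eps_j$ and $\beta$ are real for
real $\eta$ and $B_j(\eta,y)=A_j^*(\eta,-y)$. A symmetric normal form is
therefore an equation \eqref{eq:intro}, given by the free data
$(\eps,\beta,A_1,\dots,A_k)$.

\begin{prop}\label{prop:real}
If $Y$ is a symmetric normal form, then $f_Y$ unfolds a parabolic germ of
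codimension $k$, of positive type when $k$ is even. It is generic if and
only if $\eta\mapsto\eps(\eta)$ is a local diffeomorphism.
\end{prop}

\begin{proof}
At $\eta=0$ we have $Y=z^{k+1}+O(z^{2k+1})$, so that
\begin{equation}\label{eq:jet}
  Y^{s_0\to s_1}(z)=z+(s_1-s_0)z^{k+1}+O(z^{2k+1}).
\end{equation}
This proves the first assertion. The variational equation and
\eqref{eq:jet} give
$\partial_\eta g_Y=T\sum_j\partial_\eta\eps_j\,z^j+O(z^k)$ at $\eta=0$,
which proves the second.
\end{proof}

Two operations preserve the shape \eqref{eq:nf}. The translation
$Y\mapsto Y[C]$, where $C=C(\eta)$, replaces $x$ by $e^{i\tau C}x$ and $y$
by $e^{-i\tau C}y$. The rotation
$(\lambda\cdot Y)(s,z)=\lambda^{-1}Y(s,\lambda z)$ is defined for
$\lambda^k=1$. When $C$ and $\lambda$ are real, these operations preserve
the set of symmetric normal forms and the conjugacy class of $f_Y$.

\begin{deff}[Modulus of classification]\label{def:mod}
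The \emph{modulus} $[Y]$ of a symmetric normal form is the class of
$(\eps,\beta,A_1,\dots,A_k)$ under the group generated by
\begin{equation}\label{eq:rel1}
  A_j(\eta,x)\mapsto A_j(\eta,e^{i\theta(\eta)}x),\qquad j=1,\dots,k,
\end{equation}
where $\theta$ is any real analytic germ with real values, and, if $k$ is
even, by
\begin{equation}\label{eq:rel2}
  \eps_j\mapsto(-1)^{j+1}\eps_j,\qquad A_j\mapsto(-1)^{j+1}A_j.
\end{equation}
We write $\cM_\tau$ for the set of moduli of twist $\tau$.
\end{deff}

Thus $[Y]=[\wt Y]$ if and only if $Y=(\lambda\cdot\wt Y)[C]$ with
$\lambda$ and $C(\eta)$ real.

\section{Suspension}\label{sec:susp}

We realize a family as the half-period map of an equation close to
$z^{k+1}$, on a strip whose width does not shrink with the period.

\subsection{A difference equation}
Let $Q$ be the square $|\re s|<d$, $|\im s|<d$. Results like the next one
are classical; see~\cite{FS}.

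\begin{lem}\label{lem:diff}
For $T\leq d$ there is a linear operator $\mathcal S$ on the bounded
holomorphic functions on $Q$, of norm at most an absolute constant times
$d/T$, such that $u=\mathcal S\psi$ satisfies $u(s+T)-u(s)=\psi(s)$
whenever $s,s+T\in Q$. It preserves holomorphic dependence on other
variables.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\re s$ with values in $[0,1]$, equal
to $0$ for $\re s\leq0$ and to $1$ for $\re s\geq T$, with
$|\chi'|\leq2/T$. For $s\in Q$ put
\[
  u_0(s)=\sum_{j\geq1}(\chi\psi)(s-jT)
        -\sum_{j\geq0}\bigl((1-\chi)\psi\bigr)(s+jT),
\]
omitting the terms in which the cut-off vanishes. The remaining terms
involve only points of $Q$, and there are $O(d/T)$ of them. We have
$u_0(s+T)-u_0(s)=\psi(s)$ and
$\bar\partial u_0(s)=\sum_{j\in\Z}(\psi\bar\partial\chi)(s+jT)$. The
periodic function
\[
  u_1(s)=\frac1T\iint_{0<\re\zeta<T,\ |\im\zeta|<d}
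  \cot\frac{\pi(s-\zeta)}T\,(\psi\bar\partial\chi)(\zeta)\,dA(\zeta)
\]
has the same $\bar\partial$ as $u_0$ on $Q$. The integral of the modulus
of the cotangent is $O(Td)$, and $|\bar\partial\chi|\leq1/T$, so
$|u_1|=O(d/T)\sup|\psi|$. Take $\mathcal S\psi=u_0-u_1$.
\end{proof}

\subsection{Construction of the periodic equation}

\begin{prop}\label{prop:susp}
There are $\delta_1,\mu_1>0$, depending only on $k$, with the following
property. Let $T\leq\delta_1$ and $0<\mu\leq\mu_1$. Let $f=\sigma\circ F$
be an unfolding with $F$ holomorphic near
$\{0\}\times\overline{\D}_{11}$. Suppose that, at $\eta=0$, the difference
$F-v^{T/2}$ is $O(z^{k+2})$ and is bounded by $\mu T$ on $\D_{11}$.

Then $f$ is conjugate to $f_X$, where $X$ is symmetric, and is holomorphic
on $V_{\delta_1}$ with $|X-z^{k+1}|=O(\mu)$ for small complex $\eta$. At
$\eta=0$ we have $X=z^{k+1}+O(z^{k+2})$. The conjugacy is $O(\mu)$-close
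to the identity on $\D_3$.

The same holds, without symmetry and with $g_X$ in place of $f_X$, for a
holomorphic family $g$ such that $g_0-v^T$ satisfies these hypotheses.
\end{prop}

\begin{proof}
Choose $d$ so small that $|v^s(z)-z|\leq\frac14$ for $|s|\leq2d$,
$|z|\leq11$, and that $e^{d/4}\leq2$. We decrease $d$ once more below, and
put $\delta_1=d/16$. For small complex $\eta$, the map $g=F^*\circ F$
satisfies $|g-v^T|=O(\mu T)$ on $\D_{10}$.

We first find $G(s,z)=v^s(z)+u(s,z)$ on $Q\times\D_7$ with
\begin{equation}\label{eq:G}
  G(s+T,z)=g(G(s,z))\qquad(s,s+T\in Q).
\end{equation}
This equation reads $u(s+T,z)-u(s,z)=\mathcal N(u)$, where
\[
  \mathcal N(u)=(g-\id)(v^s(z)+u)-(v^T-\id)(v^s(z)).
\]
We have $\mathcal N(0)=O(\mu T)$. On the ball $\sup|u|\leq\frac14$ the map
$\mathcal N$ has Lipschitz constant $O(T)$, since $g-\id=O(T)$ on
$\D_{10}$. These constants do not depend on $d$. By Lemma~\ref{lem:diff},
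$\mathcal S\circ\mathcal N$ is a contraction of this ball if $d$ and
$\mu_1$ are small. Its fixed point is holomorphic in $(\eta,s,z)$ and is
$O(\mu)$. At $\eta=0$ it is $O(z^{k+2})$, because the iteration preserves
this property.

By Rouch\'e's theorem, each $w\in\D_5$ has a unique preimage $U_1(s,w)$ in
$\D_6$ under $G(-s,\cdot)$. Then $U_1=v^s+O(\mu)$, and \eqref{eq:G} gives
$U_1(s+T,w)=U_1(s,g(w))$ for $w\in\D_4$. In the holomorphic case put
$U=U_1$. In the antiholomorphic case put
\[
  U(s,w)=\tfrac12\Bigl(U_1(s,w)+U_1^*\bigl(s-\tfrac T2,F(w)\bigr)\Bigr),
  \qquad s\in\tfrac12Q,\ w\in\D_4.
\]
Again $U=v^s+O(\mu)$, and $U=v^s+O(w^{k+2})$ at $\eta=0$. For real $\eta$,
the relation $U_1(s-\frac T2,g(w))=U_1(s+\frac T2,w)$ gives
\begin{equation}\label{eq:U}
  U(s+\tfrac T2,w)=\overline{U(\overline s,f(w))}.
\end{equation}
In both cases $U(s+T,w)=U(s,g(w))$.

The map $U(s,\cdot)$ has an inverse from $\D_2$ to $\D_3$, so we may
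define $X$ on $\frac14Q\times\D_2$ by $U_s(s,w)=X(s,U(s,w))$. Cauchy's
estimate in $s$ gives $|X-z^{k+1}|=O(\mu)$, and $X=z^{k+1}+O(z^{k+2})$ at
$\eta=0$. Differentiating the functional equations of $U$ with respect to
$s$, and using the identity theorem, we find that $X$ is periodic, and
symmetric in the antiholomorphic case. Hence $X$ extends to
$V_{\delta_1}$. Finally $X^{0\to s}\circ U(0,\cdot)=U(s,\cdot)$. For $s=T$
this says that $U(0,\cdot)$ conjugates $g$ to $g_X$. For $s=T/2$ it says,
by \eqref{eq:U}, that $U(0,\cdot)$ conjugates $f$ to $f_X$.
\end{proof}

\section{Normalization of Periodic Equations}\label{sec:norm}

\subsection{The linear problem}
Fix $\delta>0$. For $n\in\tau\Z$ and $p\geq0$ put $e_{n,p}=e^{ins}z^p$ and
\[
  w(n,p)=\max\bigl(e^{\delta p},\,e^{\delta(2|n|-p)}\bigr).
\]
The first term is the larger one when $p\geq|n|$. Thus the norm below
tests the monomials with $p\geq|n|$ at the radius $e^\delta>1$, where
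$z^{k+1}\partial_z$ dominates $\partial_s$. It tests the others at the
radius $e^{-\delta}<1$, where $\partial_s$ dominates. We use three spaces.
\begin{itemize}
\item $\cA_\delta$ consists of the series $\psi=\sum\psi_{n,p}e_{n,p}$ with
  $\|\psi\|=\sum|\psi_{n,p}|w(n,p)$ finite. It is a Banach algebra, since
  $w$ is a maximum of two submultiplicative weights.
\item $\cB_\delta$ consists of the series $\phi$ with $\phi_{0,k+1}=0$ for
  which $\|\phi\|_1=\sum(1+|n|+p)|\phi_{n,p}|w(n,p)$ is finite. We have
  $\|\phi\|\leq\|\phi\|_1$ and $\|\phi_z\|\leq e^\delta\|\phi\|_1$.
\item $\cR_\delta\subset\cA_\delta$ is the closed span of the monomials of
  the normal form: $e_{0,p}$ for $p<k$ or $p=2k+1$, and $e_{n,p}$ for
  $n\neq0$ and $|n|<p\leq|n|+k$.
\end{itemize}
These series converge for $s$ real and $|z|\leq e^\delta$, and also for
$|\im s|\leq2\delta$ and $|z|\leq e^{-\delta}$. Conversely, if $\psi$ is
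periodic, holomorphic and bounded by $\mu$ on $V_\delta$, then
\begin{equation}\label{eq:cauchy}
  |\psi_{n,p}|\leq\mu e^{-4\delta(|n|+p)},\qquad\text{so that}\qquad
  \|\psi\|\leq\|\psi\|_1=O(\mu).
\end{equation}

Let $L\phi=\phi_s+z^{k+1}\phi_z-(k+1)z^k\phi$, that is
\begin{equation}\label{eq:L}
  Le_{n,p}=in\,e_{n,p}+(p-k-1)\,e_{n,p+k}.
\end{equation}

\begin{lem}\label{lem:lin}
The map $(\phi,R)\mapsto L\phi+R$ is an isomorphism from
$\cB_\delta\times\cR_\delta$ onto $\cA_\delta$, and the norm of its inverse
is bounded independently of $\tau$. If $L\phi+R=O(z^{k+2})$, then
$\phi=O(z^2)$ and $R=O(z^{2k+1})$.
\end{lem}

\begin{proof}
The operator $L\colon\cB_\delta\to\cA_\delta$ is bounded independently of
$\tau$. Let $\Pi$ be the projection of $\cA_\delta$ which deletes the
monomials of $\cR_\delta$. It suffices to invert
$\Pi L\colon\cB_\delta\to\Pi\cA_\delta$. Define
\[
  L_0e_{n,p}=\begin{cases}
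    in\,e_{n,p}&\text{if $n\neq0$ and $p\leq|n|$,}\\
    (p-k-1)\,e_{n,p+k}&\text{otherwise.}
  \end{cases}
\]
Up to nonzero factors, $L_0$ is a bijection from the monomials of
$\cB_\delta$ onto those of $\Pi\cA_\delta$. Since $|n|\geq2k+2$ when
$n\neq0$, the modulus of the factor is at least $(1+|n|+p)/(k+3)$. In the
second case, moreover, $w(n,p+k)=e^{k\delta}w(n,p)$. So $L_0$ is an
isomorphism with $\|L_0^{-1}\|\leq k+3$.

Let $L_1=\Pi L-L_0$. It vanishes on $e_{n,p}$ except in two cases, both
with $n\neq0$.
\begin{itemize}
\item If $p+k\leq|n|$, then $L_1e_{n,p}=(p-k-1)e_{n,p+k}$. Here
  $|p-k-1|\leq|n|$ and $w(n,p+k)=e^{-k\delta}w(n,p)$.
\item If $p\geq|n|+k+1$, then $L_1e_{n,p}=in\,e_{n,p}$. Here
  $|n|\leq p-k-1$ and $w(n,p)=e^{-k\delta}w(n,p+k)$.
\end{itemize}
In both cases $\|L_1e_{n,p}\|\leq e^{-k\delta}\|L_0e_{n,p}\|$. The norms
are weighted $\ell^1$ norms, so $\|L_1L_0^{-1}\|\leq e^{-k\delta}<1$, and
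$\Pi L$ is invertible by the Neumann series.

For the last assertion we compare coefficients using \eqref{eq:L}. For
$n=0$, the degrees $0,\dots,k+1$ give $R_{0,p}=0$ for $p<k$ and
$\phi_{0,0}=\phi_{0,1}=0$. For $n\neq0$, the degrees $0$ and $1$ give
$\phi_{n,0}=\phi_{n,1}=0$.
\end{proof}

\subsection{The nonlinear problem}

\begin{prop}\label{prop:norm}
There are $r_\delta,\mu_\delta>0$, independent of $\tau$, with the
following property. Let $X$ be periodic and holomorphic on $V_\delta$,
with $|X-z^{k+1}|\leq\mu\leq\mu_\delta$. Then there is exactly one pair
$(\phi,R)\in\cB_\delta\times\cR_\delta$ with
$\|\phi\|_1+\|R\|\leq r_\delta$ such that $H=z+\phi$ and $Y=z^{k+1}+R$
satisfy \eqref{eq:conj}.

This pair has norm $O(\mu)$ and depends holomorphically on parameters when
$X$ does. It is symmetric when $X$ is. If $X=z^{k+1}+O(z^{k+2})$, then
$\phi=O(z^2)$ and $R=O(z^{2k+1})$.
\end{prop}

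\begin{proof}
Put $E=X-z^{k+1}$. Equation \eqref{eq:conj} becomes
\begin{equation}\label{eq:fix}
  L\phi+R=E(s,z+\phi)
  +\bigl((z+\phi)^{k+1}-z^{k+1}-(k+1)z^k\phi\bigr)-R\phi_z.
\end{equation}
Write $E=\sum_pE_p(s)z^p$. By \eqref{eq:cauchy},
$\|E_p\|=O(\mu e^{-4\delta p})$. Since $\|z\|=e^\delta$, the series
$\sum_pE_p(z+\phi)^p$ converges in $\cA_\delta$ for
$\|\phi\|\leq e^{2\delta}-e^\delta$. Its norm and its Lipschitz constant in
$\phi$ are $O(\mu)$. The other terms on the right of \eqref{eq:fix} are
continuous polynomial maps $\cB_\delta\times\cR_\delta\to\cA_\delta$ of
order at least two.

On the ball of small radius $r$, the right side therefore has norm
$O(\mu+r^2)$ and Lipschitz constant $O(\mu+r)$. By Lemma~\ref{lem:lin},
\eqref{eq:fix} is the fixed point equation of a contraction of this ball,
if $r=r_\delta$ is small and $\mu_\delta$ is small compared with
$r_\delta$. This gives existence, uniqueness, the bound and the
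holomorphic dependence.

The map $\psi\mapsto\psi^*[T/2]$ is an isometric involution of the three
spaces. It commutes with products, $\partial_s$ and $\partial_z$, so
symmetry follows from uniqueness. Finally, suppose $E=O(z^{k+2})$. If
$\phi=O(z^2)$ and $R=O(z^{2k+1})$, the right side of \eqref{eq:fix} is
$O(z^{k+2})$. By Lemma~\ref{lem:lin} the contraction preserves these two
closed conditions.
\end{proof}

\section{Classification Under Analytic Conjugacy}\label{sec:class}

\subsection{Rigidity of the normal form}\label{sec:rigid}
From now on we fix
\[
  \delta=\delta_1/32,\qquad\rho=e^{16\delta}=e^{\delta_1/2},
\]
where $\delta_1$ comes from Proposition~\ref{prop:susp}. The constant
$\kappa$ is chosen small enough for the proof of
Proposition~\ref{prop:rigid} to work; this depends only on $k$.

For $|\im s|\leq6\delta$ and $|z|\leq e^{8\delta}$ we have
$|x|,|y|\leq(e^{-10\delta}|z|)^{2k+2}<1$. By the Schwarz lemma, a normal
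form satisfies on this domain
\begin{equation}\label{eq:est}
  Y=z^{k+1}\bigl(1+\beta z^k+O(\kappa|z|^{k+1})\bigr)
  \qquad\text{at }\eta=0.
\end{equation}

Let $h_0$ conjugate $g_Y$ to $g_{\wt Y}$ at $\eta=0$, where $Y$ and
$\wt Y$ are normal forms of the same twist. By \eqref{eq:jet}, both maps
are $z+Tz^{k+1}+O(z^{2k+1})$. Comparing the coefficients of
$z^{k+1},\dots,z^{2k}$ in $h_0\circ g_Y=g_{\wt Y}\circ h_0$ gives
\begin{equation}\label{eq:h0}
  h_0(z)=\lambda\bigl(z+cz^{k+1}+O(z^{k+2})\bigr),\qquad\lambda^k=1.
\end{equation}
If $h_0$ conjugates $f_Y$ to $f_{\wt Y}$, the coefficients of $\zbar$ and
$\zbar^{k+1}$ show that $\lambda$ and $c$ are real. Replacing $\wt Y$ by
$\lambda\cdot\wt Y$ and $h_0$ by $\lambda^{-1}h_0$ reduces us to
$\lambda=1$.

\begin{prop}\label{prop:rigid}
Let $Y$ and $\wt Y$ be normal forms of the same twist, and let $\Lambda$
be any set of parameter values containing $0$. For $\eta\in\Lambda$, let
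$h_\eta$ conjugate $g_Y$ to $g_{\wt Y}$ on a fixed disk and depend
continuously on $\eta$. Suppose that \eqref{eq:h0} holds with $\lambda=1$
and $|\im c|\leq\delta$. Then, for $\eta\in\Lambda$ near $0$,
\[
  Y=\wt Y[C(\eta)],\qquad h_\eta=\wt Y^{C(\eta)\to0},
\]
where $C$ is continuous and $C(0)=-c$. If $\Lambda$ is a neighbourhood of
$0$ and $h$ is $C^\infty$ or analytic in $\eta$, then so is $C$. If $Y$ and
$\wt Y$ are symmetric, $\Lambda\subset\R^m$, and $h_\eta$ conjugates $f_Y$
to $f_{\wt Y}$, then $C$ is real.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $C$.} For $C$ near $-c$ put
\[
  H^C(s,\cdot)=\wt Y^{0\to s+C}\circ h_\eta\circ Y^{s\to0}.
\]
By Lemma~\ref{lem:per}, this is a periodic solution of \eqref{eq:conj}
with $X=\wt Y[C]$. For $\eta$ near $0$ it is defined for
$|\im s|\leq4\delta$ and $|z|<r_0$, with some fixed small $r_0>0$. At
$\eta=0$, \eqref{eq:jet} gives $H^C=z+(c+C)z^{k+1}+O(z^{k+2})$.

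Let $\Gamma(\eta,C)$ be the coefficient of $e_{0,k+1}$ in $H^C$. It is
holomorphic in $C$, and $\Gamma(0,C)=c+C$. So it has a unique zero
$C(\eta)$ near $-c$, and $C(\eta)$ has the stated regularity. In the
symmetric case $H^C$ is symmetric for real $C$, so $\Gamma$ is real for
real $C$ and its unique zero is real.

Write $H=H^{C(\eta)}$ and $X=\wt Y[C(\eta)]$. At $\eta=0$ we have
$H=z+O(z^{k+2})$, and $X$ satisfies \eqref{eq:est}, with $\wt\beta$ in
place of $\beta$, for $|\im s|\leq4\delta$.

\smallskip
\emph{Step 2: trajectories at $\eta=0$.} We prepare to extend $H$ to
$V_\delta$ along the solutions. Put $W=-1/(kz^k)$. Along a solution of
$Y$, \eqref{eq:est} gives
\begin{equation}\label{eq:W}
  \frac{dW}{ds}=1-\frac{\beta}{kW}+O\bigl(\kappa|W|^{-1-1/k}\bigr)
  =1+O(\kappa).
\end{equation}
For a small $\alpha>0$ let
\[
  \Sigma^\pm=\{0<|z|\leq e^{4\delta}:\ \pm\re W\geq-\alpha|W|\}.
\]
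Each of these sets is a union of $k$ sectors, and their interiors cover
the punctured disk $0<|z|<e^{4\delta}$. For $z\in\Sigma^+$ and $t\geq0$ we
have $|W+t|^2\geq(1-\alpha)(|W|^2+t^2)$. Let $z(t)=Y^{s\to s+t}(z)$, where
$|\im s|\leq4\delta$, and let $W(t)=W(z(t))$. If $\alpha$ and $\kappa$ are
small, \eqref{eq:W} shows that $z(t)$ exists for all $t\geq0$ and that
\begin{equation}\label{eq:traj}
  |W(t)|\geq e^{-k\delta}\bigl(|W|^2+t^2\bigr)^{1/2}.
\end{equation}
Thus $|z(t)|\leq e^\delta|z|$, and $z(t)\to0$ uniformly. Also
$W(t)/t\to1$.

For large $t$, $\wt z(t)=H(s+t,z(t))$ is a solution of $X$. Put
$\wt W(t)=W(\wt z(t))$ and $D=\wt W-W$. Then $D(t)=O(|z(t)|)\to0$, because
$H=z+O(z^{k+2})$. Subtracting the two equations \eqref{eq:W} gives
\[
  \frac{dD}{dt}=\frac{\beta-\wt\beta}{kW(t)}+O(t^{-1-1/k}).
\]
Since $D$ has a limit, $\beta=\wt\beta$.

Now continue $\wt z(t)$ backwards in $t$. Fix $d_0>0$, depending only on
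$k$, such that $|D|\leq d_0$ implies $|\wt W|\geq e^{-k\delta}|W(t)|$, and
hence $|\wt z|\leq e^{6\delta}$. As long as $|D|\leq d_0$, \eqref{eq:W} and
\eqref{eq:traj} give
\[
  \frac{dD}{dt}=\frac{\beta D}{kW\wt W}
   +O\bigl(\kappa|W|^{-1-1/k}\bigr)
   =O\bigl(\kappa(1+t)^{-1-1/k}\bigr).
\]
Integrating from $+\infty$ yields $D=O(\kappa)$, which is less than
$d_0/2$ if $\kappa$ is small. So $\wt z(t)$ continues down to $t=0$, and
$D=O(\kappa)$ throughout. By continuity from $t=+\infty$, we have
$\wt z/z=(1+D/W)^{-1/k}$ with the principal branch. Hence
$|\wt z(0)-z|=O(\kappa)$. The same holds on $\Sigma^-$ with $t\leq0$.

\smallskip
\emph{Step 3: extension of $H$.} By \eqref{eq:traj} we can fix $t_0$ so
that, at $\eta=0$, $|z(\pm t_0)|<r_0/2$ for all $z\in\Sigma^\pm$ and
$|\im s|\leq4\delta$. Define
\[
  H^\pm(s,\cdot)=X^{s\pm t_0\to s}\circ H(s\pm t_0,\cdot)\circ
  Y^{s\to s\pm t_0}.
\]
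By Step~2, at $\eta=0$ this is defined on $\Sigma^\pm\cup\{0\}$ and
$|H^\pm-z|=O(\kappa)$. The set of these $(s,z)$ is compact modulo the
period. By continuous dependence of solutions, both facts remain true for
$\eta\in\Lambda$ near $0$.

If $z\in\Sigma^\pm$ and $|z|<r_0/4$, the trajectory stays in $\D_{r_0}$
during the time $t_0$, for $\eta$ near $0$. So $H^\pm=H$ at such points.
The components of the overlaps of $\D_{r_0}$, $\Sigma^+$ and $\Sigma^-$
are sectors which meet $\D_{r_0/4}$. By the identity theorem, $H$, $H^+$
and $H^-$ glue together. They give a periodic holomorphic solution $H$ of
\eqref{eq:conj} on $V_\delta$ with $|H-z|=O(\kappa)$.

\smallskip
\emph{Step 4: conclusion.} For $\eta\in\Lambda$ near $0$, the functions
$H-z$, $Y-z^{k+1}$ and $X-z^{k+1}$ are $O(\kappa)$ on $V_\delta$. By
\eqref{eq:cauchy} and the choice of $C(\eta)$, the two pairs
\[
  (H-z,\ Y-z^{k+1})\qquad\text{and}\qquad(0,\ X-z^{k+1})
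\]
belong to $\cB_\delta\times\cR_\delta$ and have norm $O(\kappa)$. Both
solve \eqref{eq:conj} for $X$. If $\kappa$ is small, they are equal by
Proposition~\ref{prop:norm}. So $Y=X$ and $H=z$. At $s=0$ the last
equality reads $\wt Y^{0\to C(\eta)}\circ h_\eta=\id$.
\end{proof}

\subsection{The main theorem}

\begin{theo2}\label{theo:class}
For unfoldings with $m\geq0$ real parameters of antiholomorphic parabolic
germs of codimension $k\geq1$ (of positive type when $k$ is even), the
following hold.
\begin{enumerate}
\item For every $\tau\geq\tau_0$, an unfolding $f$ is conjugate to $f_Y$
  for some symmetric normal form $Y$ of twist $\tau$. If $f_0$ has the
  form \eqref{eq:f0}, $F$ is holomorphic near
  $\{0\}\times\overline{\D}_r$, and $|f_0|\leq M$ on $\D_r$, then $\tau_0$
  depends only on $k$, $r$ and $M$.
\item The modulus is a complete invariant. If $Y$ and $\wt Y$ are symmetric
  normal forms of the same twist, then $f_Y$ and $f_{\wt Y}$ are conjugate
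  if and only if $[Y]=[\wt Y]$.
\item Every modulus is realized. Each $\cM_\tau$ is thus embedded in the
  set of conjugacy classes, and is contained in $\cM_{\tau'}$ for all
  large $\tau'$. The moduli space is the union of the $\cM_\tau$.
\item A generic unfolding has $\eps$ as a canonical parameter, unique for a
  given twist up to \eqref{eq:rel2} when $k$ is even. Up to conjugacy and
  real analytic change of parameter, the generic unfoldings with a normal
  form of twist $\tau$ correspond bijectively to the data
  \[
    \bigl(\beta(\eps),A_1(\eps,x),\dots,A_k(\eps,x)\bigr),
    \qquad\eps\in(\R^k,0),
  \]
  of Definition~\ref{def:nf} with $\beta$ real, modulo \eqref{eq:rel1}
  and, for $k$ even, \eqref{eq:rel2} acting also on the argument $\eps$.
\end{enumerate}
\end{theo2}

\begin{proof}
1. Replace $f_\eta(z)$ by $T^{-1/k}f_\eta(T^{1/k}z)$. For large $\tau$ the
new $F$ is holomorphic near $\{0\}\times\overline{\D}_{11}$. At $\eta=0$ it
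equals $z+\frac T2z^{k+1}+O(z^{k+2})$, and the last term is bounded on
$\D_{11}$ by $K\,T^{1+1/k}$, where $K$ depends only on $k,r,M$. So
Proposition~\ref{prop:susp} applies, with $\mu$ a constant multiple of
$T^{1/k}$. It gives a symmetric suspension $X$.

For large $\tau$, Proposition~\ref{prop:norm}, applied with $\delta_1$ in
place of $\delta$, gives symmetric $H=z+\phi$ and $Y=z^{k+1}+R$. They
depend holomorphically on $\eta$, and $\|R\|=O(\mu)$. The function $Y$ has
the shape \eqref{eq:nf}, with
\[
  A_j(\eta,x)=\sum_{\ell\geq1}
  R_{\ell\tau,\,\ell\tau+j}(\eta)\,\rho^{\ell\tau}x^\ell .
\]
Since $w(\ell\tau,\ell\tau+j)\geq\rho^{2\ell\tau}$, this series converges
for $|x|\leq\rho^\tau$ and is bounded there by $\|R\|$. At $\eta=0$ we have
$\phi=O(z^2)$ and $R=O(z^{2k+1})$, so $\eps(0)=0$. For large $\tau$ we have
$\|R\|\leq\kappa$, and $Y$ is a normal form. By Lemma~\ref{lem:per}, $f_Y$
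is conjugate to $f_X$, hence to $f$.

2. If $[Y]=[\wt Y]$, use Lemma~\ref{lem:per}. Conversely, a conjugacy
satisfies \eqref{eq:h0} with $\lambda$ and $c$ real.
Proposition~\ref{prop:rigid} then gives $Y=(\lambda\cdot\wt Y)[C]$ with
$C(\eta)$ real analytic and real.

3. Realization is Proposition~\ref{prop:real}. By \eqref{eq:est}, the germs
$f_Y$ of a given twist at $\eta=0$ are defined and uniformly bounded on a
common disk, and one scaling brings them all to the form \eqref{eq:f0}. So
part~1 applies to all of them with the same $\tau_0$.

4. By Proposition~\ref{prop:real} we may take $\eps$ as the parameter. The
rest follows from part~2.
\end{proof}

\begin{rem}
For $m=0$ the theorem provides a normal form for each modulus
of~\cite{GR1}. The $k$ functions $A_j$ take the place of the $k$
transition functions, and $\theta$ that of the real translation of the
Fatou coordinates.
\end{rem}

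\subsection{The holomorphic case}
Here $g_\eta$ is holomorphic in $\eta\in(\C^m,0)$, with
$g_0=z+z^{k+1}+O(z^{k+2})$. Conjugacies are holomorphic in $\eta$, and
normal forms need not be symmetric.

\begin{theo}\label{theo:hol}
\begin{enumerate}
\item For every large $\tau$, the family $g$ is conjugate to the monodromy
  of the normal form $Y^\tau$ of twist $\tau$ given by rescaling and by
  Propositions~\ref{prop:susp} and~\ref{prop:norm}.
\item Let $Y$, $\wt Y$ be normal forms of the same twist, and let
  $\lambda^k=1$ and $|\im c|\leq\delta$. There is a conjugacy from $g_Y$
  to $g_{\wt Y}$ satisfying \eqref{eq:h0} if and only if
  $Y=(\lambda\cdot\wt Y)[C]$ for a holomorphic germ $C(\eta)$ with
  $C(0)=-c$.
\item Two families $g$ and $\wt g$ are conjugate if and only if, for every
  large $\tau$, we have $Y^\tau=(\lambda\cdot\wt Y^\tau)[C]$ for some $k$-th
  root of unity $\lambda$ and some holomorphic germ $C(\eta)$.
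\end{enumerate}
\end{theo}

\begin{proof}
Part~1 is proved as above, without symmetry. Part~2 follows from
Proposition~\ref{prop:rigid} and Lemma~\ref{lem:per}, which also gives the
sufficiency in part~3. Conversely, let $h$ conjugate $g$ to $\wt g$. As
$\tau\to\infty$, the rescaled map $T^{-1/k}h_0(T^{1/k}z)$ tends to
$h_0'(0)z$. The conjugacies of Propositions~\ref{prop:susp}
and~\ref{prop:norm} tend to the identity on $\D_1$ at $\eta=0$. So the
induced conjugacy between the monodromies of $Y^\tau$ and $\wt Y^\tau$
satisfies \eqref{eq:h0} with $c\to0$, and part~2 applies.
\end{proof}

In particular, consider conjugacies with $h_0=z+O(z^{k+2})$, which include
those equal to the identity at $\eta=0$. The classes of the families $g_Y$
of twist $\tau$ are then parametrized by the free data
$(\eps,\beta,A,B)$, modulo the translations with $C(0)=0$.

\section{Applications of the Classification Theorem}\label{sec:app}

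We now turn to Questions~2 to~4. A germ or an unfolding is
\emph{embeddable} if it is conjugate to $\sigma$ composed with the
time-$\frac12$ map of an analytic vector field, or family of vector
fields, with real coefficients.

\subsection{Conjugacy for Real Values of the Parameter}
We say that $f$ and $\wt f$ are \emph{fiberwise conjugate} if, for each
small real $\eta$, a holomorphic map $h_\eta$ conjugates $f_\eta$ to
$\wt f_\eta$ on a fixed disk, where the $h_\eta$ are uniformly bounded,
$|h_\eta'(0)|$ is bounded below, and $h_\eta(0)\to0$ as $\eta\to0$. No
other regularity in $\eta$ is required. For holomorphic families with one
parameter, the analogous notion was studied by Rib\'on~\cite{Ri}.

\begin{theo}\label{theo:weak}
Two fiberwise conjugate unfoldings are conjugate in each of the following
cases:
\begin{enumerate}
\item $f_0$ is not embeddable;
\item there is only one parameter;
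\item the fiberwise conjugacy is $C^\infty$ in $(\eta,z)$.
\end{enumerate}
On the other hand, for every $k\geq2$ and every finite $q$ there are two
generic unfoldings with a fiberwise conjugacy of class $C^q$ which are not
conjugate, even after a real analytic change of parameter.
\end{theo}

\begin{proof}
We may assume that $f=f_Y$ and $\wt f=f_{\wt Y}$, with the same twist. Any
sequence $\eta_\nu\to0$ has a subsequence along which $h_{\eta_\nu}$
converges to a conjugacy from $f_0$ to $\wt f_0$. Apply
Proposition~\ref{prop:rigid} to this subsequence and its limit. It follows
that for every small real $\eta$ there are real $\lambda$ and $C$ with
\begin{equation}\label{eq:point}
  Y(\eta)=(\lambda\cdot\wt Y(\eta))[C].
\end{equation}

Suppose that some coefficient $a(\eta)$ of $x^\ell$ in some $A_j$ is not
identically zero, and let $\wt a$ be the corresponding coefficient of
$\wt Y$. By \eqref{eq:point}, $|a|=|\wt a|$ for real $\eta$. We claim that
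$a/\wt a$ is analytic at $0$, for a suitable choice of $a$.

In case~1 we can choose $a$ with $a(0)\neq0$, since otherwise $Y$ is
autonomous at $\eta=0$ and $f_0$ is embeddable. In case~2, $a/\wt a$ is a
meromorphic function of one variable with modulus $1$ on the real axis. In
case~3, Proposition~\ref{prop:rigid} gives $a=\pm e^{i\ell\tau C}\wt a$ with
$C$ of class $C^\infty$. So $\wt a$ divides $a$ in $\C[[\eta]]$, and hence
in $\C\{\eta\}$ by faithful flatness. This proves the claim.

The equations $\pm e^{i\ell\tau C}=a/\wt a$ have finitely many solutions
$C(\eta)$ modulo $T$, all real analytic. This gives finitely many pairs
$(\lambda,C(\eta))$, one of which satisfies \eqref{eq:point} at each point
where $a\neq0$. If all the $A_j$ vanish identically, we use the pairs
$(\lambda,0)$ instead. Each pair satisfies \eqref{eq:point} on a closed
set, and these sets cover a connected neighbourhood of $0$. One of them
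has interior points, so by analyticity it is the whole neighbourhood.
Hence $[Y]=[\wt Y]$.

For the counterexample let $N\geq2$, and take $\eta=\eps$, $\beta=0$ and
$A_j=\wt A_j=0$ for $j\geq2$. Put
\[
  A_1=(\eps_0^2+\eps_1^2+i\eps_0^{2N})\,x,\qquad
  \wt A_1=(\eps_0^2+\eps_1^2-i\eps_0^{2N})\,x.
\]
Then $Y=\wt Y[C]$ with $\tau C=2\arctan u$, where
$u=\eps_0^{2N}/(\eps_0^2+\eps_1^2)$. This function is of class $C^{2N-3}$,
and so is the conjugacy $\wt Y^{C\to0}$. The coefficients of $A_1$ and
$\wt A_1$ are even in each $\eps_j$. So, by part~4 of
Theorem~\ref{theo:class}, an analytic conjugacy would make $(1+iu)/(1-iu)$
analytic at $0$. Then $u$ would be analytic, which it is not.
\end{proof}

\subsection{Nonexistence of a Versal Family}

\begin{theo}\label{theo:versal}
Let $f_0$ be as in \eqref{eq:f0} and let $r>0$. There is a generic
unfolding of $f_0$ which is not conjugate, by a conjugacy with $h_0=\id$,
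to any unfolding with $F$ holomorphic near $\{0\}\times\overline{\D}_r$.

Consequently, no analytic deformation of $f_0$ with parameters in a Banach
space is versal, and no single twist gives normal forms for all the
generic unfoldings of $f_0$.
\end{theo}

\begin{proof}
We may decrease $r$ so that $f_0$ and $f_0^{-1}$ are univalent on $\D_r$.
Let $S$ be the sector $0<|z|<r_1$, $|\arg z-\frac\pi{2k}|<\frac\pi{4k}$. In
the coordinate $W=-1/(kz^k)$, the map $g_0$ is $W\mapsto W+1+o(1)$, and
$|\im W|\geq|W|/\sqrt2$ on $S$. Therefore, if $r_1$ is small, there is $K$
such that $|f_0^{\circ n}(z)|\leq K|z|<r$ for all $z\in S$ and $n\in\Z$.
Moreover $f_0^{\circ n}\to0$ uniformly on $S$ as $n\to\pm\infty$.

Fix $z_0\in S$, put $\xi(z)=z_0/(z_0-z)$, and consider the generic
unfolding
\[
  f_\eta(z)=f_0\Bigl(z+\eta_0\,\xi(z)+\sum_{j=1}^{k-1}\eta_jz^j\Bigr).
\]
Suppose that $h$ conjugates it to some $\wt f$ as in the statement. Along
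the $\eta_0$-axis write $h=\id+\eta_0\phi+o(\eta_0)$ and
$\wt f=f_0\circ(\id+\eta_0\wt\xi+o(\eta_0))$. Then $\wt\xi$ is holomorphic
on $\D_r$, and $\phi$ is holomorphic near $0$.

We regard $\xi,\wt\xi,\phi$ as real vector fields. The pull-back $P$ by
$f_0$, given by $P\phi=\overline{\phi\circ f_0}/(\sigma\circ f_0)'$,
preserves holomorphy. The conjugacy equation gives
$\xi-\wt\xi=\phi-P\phi$ near $0$. Hence, at the points of $S$ close to
$0$,
\[
  \sum_{n=-N}^{N-1}P^n(\xi-\wt\xi)=P^{-N}\phi-P^N\phi
  \qquad\text{for all }N\geq1.
\]
The left side is meromorphic on $S$. It has a pole at $z_0$, coming from
the term $n=0$ alone, because $z_0$ is not periodic. For large $N$ the
right side is holomorphic on all of $S$. This is a contradiction.

All the unfoldings induced by a given analytic deformation are defined on
a common disk, so no such deformation is versal. Finally, suppose that a
twist $\tau$ serves for all the generic unfoldings of $f_0$. Fix one
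conjugacy $h^0$ from $f_0$ to a germ $f_{Y^0}$ in normal form of twist
$\tau$. Let $h$ conjugate a generic unfolding $f$ of $f_0$ to $f_Y$. By
Proposition~\ref{prop:rigid} applied to $h_0\circ(h^0)^{-1}$, a constant
rotation and translation of $Y$ achieve $Y(0)=Y^0$ and $h_0=h^0$. Then $f$
is conjugate to $(h^0)^{-1}\circ f_Y\circ h^0$ by a conjugacy equal to the
identity at $\eta=0$. The last family is defined on a disk independent of
$f$, which contradicts the first assertion.
\end{proof}

\subsection{Embedding and Real Coefficients}
For germs, and for generic unfoldings, conditions of this kind were
expressed through the transition functions in~\cite{GR1,GR2,R2}. The
normal form gives them for all unfoldings.

\begin{theo}
Let $Y$ be a symmetric normal form.
\begin{enumerate}
\item The unfolding $f_Y$ is embeddable if and only if all the $A_j$
  vanish identically.
\item It is conjugate to a family with real coefficients, tangent to
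  $\sigma$ at $\eta=0$, if and only if all the $A_j$ are even in $x$.
\end{enumerate}
\end{theo}

\begin{proof}
1. If the $A_j$ vanish, then $Y$ is autonomous and real. Conversely, if
$f_Y$ is embeddable, the real flow provides conjugacies from $f_Y$ to
itself with $\lambda=1$ and any real $c$ in \eqref{eq:h0}. By
Proposition~\ref{prop:rigid}, $Y=Y[C]$ with $C(0)=-c$. A coefficient of
$x^\ell$ which is not identically zero would force $e^{i\ell\tau c}=1$ for
all $c$.

2. If the $A_j$ are even, then $Y^*=Y[T/2]=Y$, and $f_Y$ has real
coefficients. Conversely, the hypothesis gives an analytic family of
antiholomorphic involutions $\sigma\circ h_\eta$ which commute with $f_Y$,
with $h_0'(0)=1$. Then $h$ conjugates $f_Y$ to
$\sigma\circ f_Y\circ\sigma=f_{Y[T/2]}$, so $c$ is real in \eqref{eq:h0}.
Since $\sigma\circ h_0$ is an involution, $c=0$.
Proposition~\ref{prop:rigid} gives $Y=Y[T/2+C]$ with $C(0)=0$. If the
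coefficient of $x^\ell$ in some $A_j$ is not identically zero, then
$(-1)^\ell e^{i\ell\tau C(\eta)}=1$, and $\ell$ is even.
\end{proof}

\end{document}
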